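\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[paper=a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{quest}{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\LF}{\mathbf{L}_{\mathrm F}}
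\DeclareMathOperator{\newt}{Newt}
\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\conv}{conv}

\title[A short proof for sparse polynomial optimization]{A short proof of the degree formulas for sparse polynomial optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lindberg, Monin and Rose expressed the number of critical points of a generic sparse polynomial program as a mixed volume and as an intersection number, and showed that the Lagrange system attains its BKK bound. We derive these results from one classical fact: the logarithmic derivatives of the Lagrangian have no common zero at infinity. Each of the two formulas then takes a few paragraphs, and their hypothesis of strong admissibility is not needed. We also correct the statements for supports without linear terms.
\end{abstract}
\maketitle
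{\tiny\textbf{Keywords: } algebraic degree, Lagrange system, mixed volume, convenient polynomial}

{\tiny\textbf{MSC2020: } 90C26, 14M25, 14C17, 52B20}

\section{Introduction}

This note concerns polynomial programs
\begin{equation}\label{POP}\tag{POP}
\min_{y\in\R^n}\ f_0(y)\quad\text{subject to}\quad f_1(y)=\dots=f_m(y)=0
\end{equation}
in which each $f_i$ has prescribed monomials and generic coefficients. The number of complex critical points, called the \emph{algebraic degree} of $\bF=(f_0,\dots,f_m)$, measures how hard it is to solve \eqref{POP} exactly. These points are found from the \emph{Lagrangian} and the \emph{Lagrange system},
\[
\Phi=f_0-\sum_{i=1}^m\lambda_if_i,\qquad
\LF=(f_1,\dots,f_m,\ell_1,\dots,\ell_n),\qquad \ell_j=\frac{\partial\Phi}{\partial y_j}.
\]
The equations of $\LF$ share their coefficients. The Bernstein--Kouchnirenko--Khovanskii (BKK) theorem therefore gives only an upper bound for the number of their isolated solutions in the torus.

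Nie and Ranestad \cite{NR} found the algebraic degree for dense polynomials. In the sparse setting, the BKK bound was shown to be exact for the Euclidean distance to a hypersurface in \cite{BSW}, and for maximum likelihood estimation in \cite{LNRW}. Lindberg, Monin and Rose \cite{LMR} then treated general sparse objective functions. Their main result has three parts: a mixed volume formula, the exactness of the BKK bound, and a formula in Chern and Segre classes. The first two are stated for \emph{strongly admissible} supports and the third for \emph{admissible} ones. The proof homogenizes $\LF$ in Cox rings, establishes a series of transversality statements, identifies the divisors of the derivatives of $\Phi$, and applies Porteous' formula.

Other approaches have appeared since. Nguyen and Pham \cite{NP} extended \cite{BSW} to complete intersections by a case analysis of the initial systems. Esterov \cite[Example 1.7(6), Theorem 1.8]{Est} regards $\Phi$ as a single generic polynomial and counts its critical points in the torus by Euler obstructions. Selyanin \cite{Sel25} recovered several known degree formulas from this count. In \cite{Sel26} he computed the mixed volume of the Newton polytopes of the logarithmic derivatives from a general theorem on semi-interlaced polytopes. The results of Esterov and Selyanin allow far more general supports and overlap with the second part of the result of \cite{LMR}. To our knowledge, they do not treat the formulas in the first and third parts.

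\begin{example}\label{ex:hyperbola}
Let $f_0=a_0+a_1y_1+a_2y_2$ and $f_1=b_0+b_1y_1y_2$. Then
\[
\LF=(b_0+b_1y_1y_2,\ a_1-b_1\lambda y_2,\ a_2-b_1\lambda y_1)
\]
has two solutions. Its Newton polytopes are the segments from the origin to $(1,1,0)$, $(0,1,1)$ and $(1,0,1)$, and their mixed volume is $2$. So the BKK bound is exact, although this support is not admissible.
\end{example}

The example suggests that the hypotheses of \cite{LMR} come from the method of proof. The relation between the mixed volume and the Chern class formula is also left open there. This leads to the following question.

\begin{quest}\label{q}
Is there one short argument behind both formulas, and what does it require of the supports?
\end{quest}

\subsection*{Contribution}
We answer Question~\ref{q} with Proposition~\ref{prop:infinity}. It says that the logarithmic derivatives $y_j\,\partial\Phi/\partial y_j$ and $\lambda_i\,\partial\Phi/\partial\lambda_i$ have no common zero at infinity. The same is then true of any sections of line bundles that \emph{divide} them. So if such sections extend the Lagrange equations, their intersection number is the algebraic degree. One choice of line bundles gives the mixed volume (Theorem~\ref{thm:A}), and another gives the Chern class formula (Theorem~\ref{thm:C}). Divisibility is immediate in both cases. We never identify the divisors at infinity, and the count needs no transversality. The statements on the BKK bound (Theorem~\ref{thm:B}) then follow by varying coefficients. We use no result of \cite{LMR}.

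Our hypothesis is weaker than admissibility, and it covers Example~\ref{ex:hyperbola}. One correction to \cite{LMR} is unavoidable. If linear terms are missing, then critical points can be multiple and can lie outside the torus, even for strongly admissible supports (Example~\ref{ex:cubics}). We prove the two formulas, with multiplicities, and the exactness of the BKK bound for \emph{all} admissible supports. We prove that the critical points are simple and lie in the torus whenever each variable occurs as a monomial of some $f_i$. We also determine exactly when the critical points all lie in the torus.

The ingredients are not new. That the logarithmic derivatives of a convenient generic polynomial have no common zero at infinity is the idea behind Kouchnirenko's theorem \cite{Kou}, and we verify it along arcs as in \cite{Ber,Bro}. Viewing $\Phi$ as one generic polynomial follows \cite{Est}, and Euler's relation is also the main tool in \cite{BSW,NP}. Counting roots in $\C^N$ by polytopes that contain the origin is familiar from \cite{LW,Roj}. From \cite{LMR} we keep the projective bundle, the passage to $k$-th powers, and the comparison of the two mixed volumes. What we add is the divisibility argument that joins them.

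\section{Preliminaries and notation}

\subsection{Sparse polynomials and polyhedral geometry}
Let $g\in\C[x_1,\dots,x_N]$. We write $\partial_jg=\partial g/\partial x_j$, and $\newt(g)$ for the convex hull of the support of $g$. For $w\in\Z^N$, the \emph{weight} of $x^a$ is $\langle w,a\rangle$, and $\init_w g$ is the sum of the terms of $g$ of least weight. The mixed volume $\MV$ is normalized to equal $1$ on $N$ copies of the standard simplex. For a polytope $P\subset\R^N_{\ge0}$ we set, as in \cite{LMR},
\[
\partial_jP=(P-e_j)\cap\R^N_{\ge0}.
\]
If $P=\newt(g)$, then $\partial_jP$ is a rational polytope containing $\newt(\partial_jg)$.

\begin{remark}
\emph{Generic} means that the coefficients lie in a nonempty Zariski open set. All exceptional sets of coefficients below are constructible. To show that such a set is not dense, we may therefore fix some coefficients generically and vary only the others. We use Sard's theorem in its algebraic form: the critical values of a morphism of smooth complex varieties lie in a proper subvariety.
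\end{remark}

The next theorem is used only for Theorem~\ref{thm:B}.

\begin{theorem}[Bernstein \cite{Ber}]\label{thm:bernstein}
Nonzero polynomials $g_1,\dots,g_N$ have at most $\MV(\newt(g_1),\dots,\newt(g_N))$ isolated common zeros in $(\C^*)^N$, counted with multiplicity. Equality holds if, for every nonzero $w\in\Z^N$, the polynomials $\init_wg_1,\dots,\init_wg_N$ have no common zero in $(\C^*)^N$.
\end{theorem}

A system for which equality holds is called \emph{BKK general}.

\subsection{Toric varieties}
Let $Y$ be the toric variety of a complete fan in $\R^N$. For a lattice polytope $Q$ whose inner normal fan is refined by this fan, let $\LL_Q$ be the sheaf of rational functions on $Y$ generated by the monomials $x^a$ with $a\in Q\cap\Z^N$. We need two facts from \cite[Sections 3.4 and 5.4]{FulT}.
\begin{enumerate}
\item[(T1)] The sheaf $\LL_Q$ is a line bundle, the monomials at the vertices of $Q$ generate it, and $\LL_{kQ}=\LL_Q^{\otimes k}$.
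\item[(T2)] $\deg\bigl(c_1(\LL_{Q_1})\cdots c_1(\LL_{Q_N})\bigr)=\MV(Q_1,\dots,Q_N)$.
\end{enumerate}
If $\R^N_{\ge0}$ is a cone of the fan, its chart is a copy of $\C^N$ in $Y$. If moreover $0\in Q\subset\R^N_{\ge0}$, then the monomial $1$ trivializes $\LL_Q$ on this chart.

\subsection{Chern and Segre classes}
We write $c(\EE)$ for the total Chern class of a vector bundle, and $s(\EE)=c(\EE)^{-1}$. We need two facts from \cite[Proposition 14.1 and Sections 3.1--3.2]{FulI}.
\begin{enumerate}
\item[(C1)] Let $Y$ be a complete variety with an open subset $\C^N$. Suppose that sections of line bundles $\MM_1,\dots,\MM_N$ on $Y$ have all their common zeros in $\C^N$. The set of these zeros is complete and affine, hence finite. Their number, with multiplicity, is $\deg\bigl(c_1(\MM_1)\cdots c_1(\MM_N)\bigr)$.
\item[(C2)] Let $\pi\colon\PP(\EE)\to X$ be the bundle of lines in a vector bundle of rank $m+1$ on a smooth variety, and let $\zeta=c_1(\OO(1))$. Then $\pi_*\zeta^{m+q}=s_q(\EE)$, which is zero for $q<0$.
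\end{enumerate}

\section{Statement of the main result}

Let $\cA_i\subset\Z^n_{\ge0}$ be the support of $f_i$. A point $y\in\C^n$ with $f_1(y)=\dots=f_m(y)=0$ is \emph{critical} if $\nabla f_0,\dots,\nabla f_m$ are linearly dependent at $y$. It is \emph{smooth} if $\nabla f_1,\dots,\nabla f_m$ are linearly independent at $y$. A smooth critical point lifts to exactly one solution $(y,\lambda)$ of $\LF$. We write $\mu$ for the number of solutions of $\LF$ in $\C^{n+m}$, counted with multiplicity, when $\bF$ is generic. Under the following hypothesis all critical points are smooth (Theorem~\ref{thm:B}), so $\mu$ is the algebraic degree.

\begin{definition}
The support $(\cA_0,\dots,\cA_m)$ is \emph{convenient} if every $\cA_i$ contains the origin and $\cA_0$ contains a positive multiple of each of $e_1,\dots,e_n$.
\end{definition}

\begin{remark}
In \cite{LMR} a support is \emph{admissible} if each $\conv(\cA_i)$ meets all coordinate hyperplanes and has $\R^n_{\ge0}$ in its normal fan. The vertex with this normal cone minimizes every coordinate, so it is the origin, and its edges run along the $n$ axes. Hence admissible supports are convenient. Strong admissibility is admissibility together with a smoothness condition at infinity, which we do not need.
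\end{remark}

Our three theorems are labelled like their counterparts in \cite{LMR}.

\begin{thmx}\label{thm:A}
For a convenient support, $\mu$ is finite and equal to
\begin{equation}\label{eq:A}
\MV\bigl(\newt(f_1),\dots,\newt(f_m),\partial_1\newt(\Phi),\dots,\partial_n\newt(\Phi)\bigr).
\end{equation}
For any choice of coefficients, \eqref{POP} has at most $\mu$ isolated smooth critical points.
\end{thmx}

\begin{thmx}\label{thm:B}
Let $\bF$ be generic with convenient support.
\begin{enumerate}
\item All critical points are smooth. The system $\LF$ is BKK general, and its solutions in $(\C^*)^{n+m}$ are simple.
\item Suppose that each of $e_1,\dots,e_n$ lies in $\cA_0\cup\dots\cup\cA_m$. Then all solutions of $\LF$ lie in $(\C^*)^{n+m}$. There are $\mu$ distinct critical points, and $\mu$ equals
\begin{equation}\label{eq:B}
\MV\bigl(\newt(f_1),\dots,\newt(f_m),\newt(\ell_1),\dots,\newt(\ell_n)\bigr).
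\end{equation}
\end{enumerate}
\end{thmx}

For the last theorem, let $X$ be any smooth complete toric variety whose fan contains $\R^n_{\ge0}$ and refines the normal fans of all $\conv(\cA_i)$. Put $\LL_i=\LL_{\conv(\cA_i)}$, and let $D_j$ be the closure of $\{y_j=0\}\subset\C^n$ in $X$.

\begin{thmx}\label{thm:C}
For a convenient support, $\mu$ is the degree of
\begin{equation}\label{eq:C}
c_1(\LL_1)\cdots c_1(\LL_m)\,\bigl(s(\EE)\,c(\FF)\bigr)_{n-m},
\end{equation}
where $\EE=\bigoplus_{i=0}^m\LL_i^{-1}$ and $\FF=\bigoplus_{j=1}^n\OO_X(-D_j)$.
\end{thmx}

The upper bounds for non-generic $\bF$ in Theorems B and C of \cite{LMR} now follow from the last sentence of Theorem~\ref{thm:A}. We also recover the Euclidean distance formulas of \cite{BSW,NP}, by the rescaling used in \cite[Section 4]{LMR}.

\begin{cor}
Let $f_1,\dots,f_m$ be generic with supports containing the origin, and let $f_0=\sum_j(y_j-u_j)^2$ for generic $u$. Then the number of critical points is \eqref{eq:B}.
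\end{cor}

\begin{proof}
After rescaling the coordinates, a generic polynomial in the monomials $1,y_j,y_j^2$ takes this form up to an additive constant. Rescaling preserves the supports and the genericity of the constraints, so Theorem~\ref{thm:B}(2) applies.
\end{proof}

The next example shows that we cannot omit the multiplicities in $\mu$ or the hypothesis in Theorem~\ref{thm:B}(2).

\begin{example}\label{ex:cubics}
Let $f_i=a_i+b_iy_1^3+c_iy_2^3$ for $i=0,1$. This support is strongly admissible, because its toric variety is $\PP^2$. We have
\[
\ell_1=3y_1^2(b_0-\lambda b_1),\qquad \ell_2=3y_2^2(c_0-\lambda c_1).
\]
Since $b_0/b_1\ne c_0/c_1$, every solution has $y_1y_2=0$. There are six solutions, each of multiplicity two, so $\mu=12$. This is the value of \eqref{eq:A} and of \eqref{eq:C}. But \eqref{eq:B} is zero, since $\newt(\ell_1)$ and $\newt(\ell_2)$ are parallel segments.
\end{example}

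Linear terms are used tacitly in \cite{LMR}, for instance at the end of the proof of Proposition 6.2 there. Goertz \cite[Example 3.3(b)]{Goe} has also observed that \eqref{eq:B} can give the wrong count when a support omits lattice points. Theorems~\ref{thm:A} and~\ref{thm:B}(1) describe the situation completely. The difference between \eqref{eq:A} and \eqref{eq:B} counts the solutions outside the torus. So the conclusions of Theorem~\ref{thm:B}(2) hold for a convenient support if and only if these two mixed volumes agree.

\section{Computing the number of critical points}

Put $N=n+m$, $x=(y,\lambda)$, $T=(\C^*)^N$ and $P=\newt(\Phi)$. Up to order and signs, $\LF$ is the gradient of $\Phi$. Each coefficient of $\bF$ occurs in exactly one term of $\Phi$, so $\Phi$ is a generic polynomial with its support. As the support of $\bF$ is convenient,
\begin{equation}\label{eq:conv}
\text{$\Phi$ has a constant term, and a term $c_jx_j^{d_j}$ with $d_j\ge1$ for each $j\le N$.}
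\end{equation}
For the variable $\lambda_i$, this term comes from the constant term of $f_i$.

\subsection{Preliminary results}

\begin{lemma}\label{lem:euler}
Let $\Psi$ be a generic polynomial with a nonempty support whose monomials all have the same weight $h\neq0$. Then $\Psi$ has no critical point in the torus.
\end{lemma}

\begin{proof}
By Euler's relation $h\Psi=\sum_jw_jx_j\partial_j\Psi$, the polynomial $\Psi$ vanishes at its critical points. Choose a term $cx^a$ and write $\Psi=x^a(c-g)$, where the Laurent polynomial $g$ does not involve $c$. A point of the torus with $\Psi=d\Psi=0$ is a critical point of $g$ with value $c$. By Sard's theorem this excludes only finitely many $c$.
\end{proof}

If $w$ has a negative entry, then $\init_w\Phi$ has negative weight by \eqref{eq:conv}. Only finitely many polynomials $\init_w\Phi$ occur as $w$ varies. Hence, for generic $\bF$,
\begin{equation}\label{eq:nondeg}
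\text{$\init_w\Phi$ has no critical point in $T$ whenever $w$ has a negative entry.}
\end{equation}

\begin{proposition}\label{prop:infinity}
Let $Y$ be an irreducible variety containing $\C^N$ as an open subset. Suppose that the monomials of $\Phi$, as rational functions on $Y$, generate a line bundle $\LL$. Then the sections $x_1\partial_1\Phi,\dots,x_N\partial_N\Phi$ of $\LL$ have no common zero in $Y\setminus\C^N$.
\end{proposition}

\begin{proof}
Let $p\in Y\setminus\C^N$. Normalizing a curve through $p$ that meets $T$, we get an arc in $T$ that tends to $p$ as $z\to0$:
\[
x_j(z)=t_jz^{w_j}+\text{higher order terms},\qquad t\in T,\quad w\in\Z^N .
\]
Some $w_j$ is negative, since $p\notin\C^N$. Let $x^v$ be a monomial of $\Phi$ that generates $\LL$ at $p$. For every monomial $x^a$ of $\Phi$, the function $x^a/x^v$ is regular at $p$, and its leading term along the arc is $t^{a-v}z^{\langle w,a-v\rangle}$. So $x^v$ has least weight. The value of $x^a/x^v$ at $p$ is $t^{a-v}$ if $x^a$ also has least weight, and it is $0$ otherwise. Therefore
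\[
\frac{x_j\partial_j\Phi}{x^v}(p)=t^{-v}\,t_j\,(\partial_j\init_w\Phi)(t).
\]
By \eqref{eq:nondeg}, these $N$ numbers are not all zero.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:A}}
Since $\Phi$ has degree one in $\lambda_i$, we have $\partial_{n+i}P=\newt(f_i)$. So \eqref{eq:A} is $\MV(\partial_1P,\dots,\partial_NP)$.

Choose $k\ge1$ so that all $Q_j=k\,\partial_jP$ are lattice polytopes. By \eqref{eq:conv}, $P$ contains $0,e_1,\dots,e_N$, and so each $Q_j$ contains $0$. Let $Y$ be the toric variety of the normal fan of $P+Q_1+\dots+Q_N$. The normal cone of this polytope at $0$ is $\R^N_{\ge0}$, so $Y$ contains $\C^N$. By (T1), Proposition~\ref{prop:infinity} applies with $\LL=\LL_P$.

The polynomial $(\partial_j\Phi)^k$ is a section of $\LL_{Q_j}$. Since $Q_j+ke_j\subset kP$, multiplication by $x_j^k$ is a morphism
\[
\LL_{Q_j}\longrightarrow\LL_{kP}=\LL_P^{\otimes k},\qquad (\partial_j\Phi)^k\longmapsto(x_j\partial_j\Phi)^k .
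\]
The image of a section vanishes wherever the section does. By Proposition~\ref{prop:infinity}, all common zeros of the sections $(\partial_j\Phi)^k$ thus lie in $\C^N$. Raising $N$ equations to the $k$-th power multiplies each multiplicity by $k^N$. So (C1) and (T2) show that $\mu$ is finite and that
\[
k^N\mu=\MV(Q_1,\dots,Q_N)=k^N\MV(\partial_1P,\dots,\partial_NP).
\]

For arbitrary coefficients, an isolated smooth critical point lifts to an isolated solution of $\LF$. An isolated solution of $N$ equations in $\C^N$ persists under every small perturbation, and generic coefficients are dense. Hence there are at most $\mu$ such points. \qed

\subsection{The proof of Theorem~\ref{thm:C}}
Let $\pi\colon Y=\PP(\EE)\to X$. The homogeneous coordinates on the fibers are sections $u_i$ of $\OO(1)\otimes\pi^*\LL_i^{-1}$, for $0\le i\le m$, without a common zero. Over $\C^n$ we trivialize each $\LL_i$ by the monomial $1$, so that $\pi^{-1}(\C^n)=\C^n\times\PP^m$. Setting $\lambda_i=u_i/u_0$ identifies the part where $u_0\neq0$ with $\C^N$. By (T1), the sections $y^au_i$ with $a\in\cA_i$ generate $\OO(1)$. Divided by the section $1\cdot u_0$, they are the monomials of $\Phi$. So Proposition~\ref{prop:infinity} applies with $\LL\cong\OO(1)$.

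We now factor the $N$ sections in that proposition.
\begin{itemize}
\item The section $\lambda_i\,\partial\Phi/\partial\lambda_i$ is the product of $-u_i$ and the section $f_i$ of $\pi^*\LL_i$.
\item The section $y_j\ell_j$ vanishes on $\{y_j=0\}\subset\C^N$, and hence on its closure $\pi^{-1}(D_j)$. Dividing by the equation of this divisor leaves a section of $\OO(1)\otimes\pi^*\OO_X(-D_j)$ that restricts to $\ell_j$ on $\C^N$.
\end{itemize}
Thus the equations of $\LF$ extend to sections that divide the $x_j\partial_j\Phi$. By Proposition~\ref{prop:infinity} they have no common zero outside $\C^N$. By (C1), $\mu$ is the degree of
\[
\prod_{i=1}^m\pi^*c_1(\LL_i)\,\prod_{j=1}^n\bigl(\zeta-\pi^*[D_j]\bigr)
=\prod_{i=1}^m\pi^*c_1(\LL_i)\,\sum_{r=0}^n\zeta^{\,n-r}\,\pi^*c_r(\FF).
\]
By (C2) and the projection formula, the image of this class under $\pi_*$ is \eqref{eq:C}. \qed

\subsection{The proof of Theorem~\ref{thm:B}}
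The restriction of $\Phi$ to a coordinate subspace is again generic and satisfies \eqref{eq:conv}. By the case $m=0$ of Theorem~\ref{thm:A}, it has finitely many critical points. We use this twice below.

\smallskip\noindent\emph{Smoothness and simplicity.}
The constant terms of $f_1,\dots,f_m$ are generic, so $0$ is a regular value of $(f_1,\dots,f_m)$ by Sard's theorem. Hence all critical points are smooth. Next, divide the equation $\partial_j\Phi=0$ by $d_jx_j^{d_j-1}$. On $T$ the system becomes $G(x)=(c_1,\dots,c_N)$, where the map $G$ does not involve the coefficients $c_j$ of \eqref{eq:conv}. By Sard's theorem again, its solutions are simple.

\smallskip\noindent\emph{Part \textup{(2)}.}
A critical point of $\Phi$ with $x_j=0$ is one of the finitely many critical points of $\Phi|_{x_j=0}$. These do not depend on the terms divisible by $x_j$. Suppose that $\Phi$ has a term $c\,x_jx^b$ with $b_j=0$. At each of those points where $x^b\ne0$, the value of $\partial_j\Phi$ is a nonconstant affine function of $c$, so it is nonzero for generic $c$. Applied to the monomials $\lambda_i$, this shows that no multiplier vanishes at a solution. Applied next to a monomial $y_j$ or $y_j\lambda_i$, which exists by hypothesis, it shows that no $y_j$ vanishes.

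So all $\mu$ solutions lie in $T$, and they are simple. Theorem~\ref{thm:bernstein}, the monotonicity of mixed volumes and Theorem~\ref{thm:A} give
\[
\mu\le\MV\bigl(\newt(\partial_1\Phi),\dots,\newt(\partial_N\Phi)\bigr)\le\MV(\partial_1P,\dots,\partial_NP)=\mu .
\]
This proves (2), and it shows that $\LF$ is BKK general in this case.

\smallskip\noindent\emph{BKK generality when linear terms are missing.}
We check the criterion of Theorem~\ref{thm:bernstein}. Suppose that $w\ne0$ and that all $\init_w(\partial_j\Phi)$ vanish at $t\in T$. For any nonzero polynomial $g$,
\begin{equation}\label{eq:init}
\partial_j(\init_wg)\ \text{ is either $0$ or }\ \init_w(\partial_jg).
\end{equation}
So $t$ is a critical point of $\init_w\Phi$, and \eqref{eq:nondeg} forces $w\ge0$. Write $x=(x',x'')$, where $x'$ consists of the variables of weight zero. Then $\init_w\Phi=\Phi(x',0)$, so $t'$ is one of the finitely many critical points of $\Phi(x',0)$.

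Let $\Psi=\init_w\bigl(\Phi-\Phi(x',0)\bigr)$, which is nonzero by \eqref{eq:conv} and has positive weight. Subtracting $\Phi(x',0)$ does not change the derivatives in $x''$. By \eqref{eq:init}, $t''$ is therefore a critical point of $\Psi(t',x'')$. The coefficients of $\Psi$ are independent of those of $\Phi(x',0)$. So for each of the finitely many possible $t'$, the polynomial $\Psi(t',x'')$ is generic with its support, and Lemma~\ref{lem:euler} excludes $t''$. Only finitely many pairs $(x',\Psi)$ occur as $w$ varies, so a generic $\bF$ satisfies the criterion for all $w$. \qed

\end{document}
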